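# Quasinormal Modes of Schwarzschild-MOG Black Holes: A Proof of the Monotonic Dependence on α via Riccati Estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that the parameter α of Scalar-Tensor-Vector Gravity (MOG) lowers both the oscillation frequency and the damping rate of a black hole's ringdown. We prove this for the fundamental mode of the Schwarzschild-MOG black hole on the whole range $0\le\alpha<\infty$. The proof covers every multipole $\ell\ge2$ of the massless scalar and electromagnetic test fields, and every $\ell\ge4$ of both coupled vector-tensor modes. We also enclose each frequency in an explicit disc that contains no other quasinormal frequency. The method is an energy estimate for a Riccati equation on a line in the complex radial plane. It uses no asymptotic approximation and is uniform up to the extremal limit $\alpha\to\infty$. The lower multipoles and the overtones remain open.

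## I. Introduction

Gravitational wave observations [1] have made the quasinormal modes (QNMs) of black holes a practical test of gravity [2]. Such a test requires knowing how the complex frequencies $\omega=\omega_R-i\omega_I$ respond to the parameters of a competing theory.

In Moffat's MOG theory [3], the static black hole has one extra parameter, α. Its QNMs were computed by Manfredi, Mureika and Moffat [4]. Rojas Ordoñez and Larrañaga [5] corrected the mapping to the Reissner-Nordström (RN) equations. From WKB and neural-network computations at $\alpha=0,1,4,9$ and $\ell\le4$, they concluded that $\omega_R$ and $\omega_I$ decrease with α in every sector. A similar decrease of the damping is reported for charged MOG black holes [6], and Lobos and Rodulfo [7] give the eikonal frequencies and their expansion in α.

Sampled values and eikonal formulas do not establish monotonicity at a given multipole. Nor is it automatic, since the damping of the RN fundamental mode is not monotonic in the charge [2]. The rigorous results that we know are either asymptotic in $\ell$ [8] or concern a single geometry, such as the computer-assisted isolation of nine scalar Schwarzschild frequencies [9].

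In this work the trend is proved at finite multipole, for all α and with explicit constants. We borrow three ideas: the half-plane on which Leaver's series converge [10], a factorization that changes sign at the photon sphere, due to Dolan and Ottewill [11], and invariant regions for the Riccati equation, as used by Finster and Smoller [12]. We add a polynomial reference solution and two energy estimates, which control the frequency and its derivative.

Sections II and III recall the background and the master equations. Section IV develops the method, Section V states and proves the theorem, and Section VI concludes. Bounds on the coefficients and the tables of constants are in the appendices. We set $G_N=c=1$ and keep the bare mass $M$ fixed.

## II. The static black hole in MOG

The lapse function is [3]

$$f=1-2u+qu^2,\qquad u=\frac{\mathcal M}{r},\qquad \mathcal M=(1+\alpha)M,\qquad q=\frac{\alpha}{1+\alpha}.$$

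This is the RN geometry with mass $\mathcal M$ and $Q^2=q\mathcal M^2$. It approaches extremality as $\alpha\to\infty$. We trade α for $p\in(0,\tfrac13]$, defined by

$$1+\alpha=\frac{(1-p)^2}{pm},\qquad m=1+p .$$

Then $q=(1-3p)/(1-p)^2$, and Schwarzschild corresponds to $p=1/3$. A dot will denote $-(1+\alpha)\,d/d\alpha$, so that

$$\eta\equiv\dot p=\frac{p(1-p^2)}{1+3p}.$$

## III. Master equations for the different fields

Let $A=\ell(\ell+1)$ and $dr_*=dr/f$. The four master equations of [5] are

$$\frac{d^2\Psi}{dr_*^2}+(\omega^2-V)\Psi=0,\qquad V=\frac f{r^2}\left[A+(2-a)u+(b-2)qu^2\right].\tag{1}$$

The *test* sectors are the massless scalar, $(a,b)=(0,0)$, and the electromagnetic field, $(a,b)=(2,2)$. The *coupled* sectors have

$$(a,b)=(5\pm\Theta,\,6),\qquad \Theta=\sqrt{9+4q(A-2)} .$$

The upper sign gives the gravitational-dominated mode $Z_2$, and the lower sign the vector-dominated mode $Z_1$. These are the odd-parity equations. For $\omega_R>0$ the even-parity equations have the same spectrum [13].

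A QNM with $\omega_R>0$ is a solution for which $e^{i\omega r_*}\Psi$ is holomorphic at the horizon and $e^{-i\omega r_*}\Psi$ has an asymptotic series in $1/r$ at infinity. By the standard theory of irregular singular points [14], this series holds, and can be differentiated, in closed subsectors of $-\pi-\arg\omega<\arg r<2\pi-\arg\omega$. It is locally uniform in the parameters. In particular it holds throughout $\operatorname{Re}r\ge\mathcal M$.

## IV. Methodology

### A. Compactification and factorization

Define $z$ and $\sigma=\sigma_R-i\sigma_I$ by

$$r=\frac{2\mathcal M\,h}{(1-p)(1-z)},\qquad h=1+pz,\qquad M\omega=\frac{pm}{8(1-p)}\,\sigma.\tag{2}$$

The half-plane $\operatorname{Re}r>\mathcal M$ becomes the unit disc, with the photon sphere at $z=0$ and infinity at $z=1$. Put

$$D=1+(2+4p)z+z^2,\qquad W=(1-z)^2D=1+4pz-(2+8p)z^2+4pz^3+z^4 .$$

Then $f=mD/(4h^2)$, and the event horizon is the only root of $D$ in the disc. With $\Psi=h\Phi$ and $'=d/dz$, Eq. (1) becomes

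$$W(W\Phi')'+(\sigma^2h^4-WP)\Phi=0,\tag{3}$$

$$P=4m(A-au+bqu^2)+2(1-z)(1+2p+z)=N+\frac{U_1z}{h}+\frac{U_2z^2}{h^2}-4pz-2z^2,$$

where

$$N=4mA-2(1-p^2)a+bm(1-3p)+2+4p,$$

$$U_1=2m^2[a(1-p)-b(1-3p)],\qquad U_2=bm^3(1-3p).$$

The reference solution is built from the polynomial

$$K=K_0-p(1-p)z-\tfrac12(1-p)z^2,\qquad K_0=\tfrac12(3+5p),$$

which satisfies

$$h^2+zK=D\left(1-\tfrac{1-p}2z\right),\qquad h^2-zK=(1-z)^2\left(1+\tfrac{1-p}2z\right).\tag{4}$$

Write $\Phi=\varphi\,\exp(i\sigma\int zK\,dz/W)$. By (4), the exponential is ingoing at the horizon and outgoing at infinity. A QNM is therefore a solution $\varphi$ that is holomorphic in the disc and tends to a nonzero limit at $z=1$, with bounded derivative. We call it *nodeless* if $\varphi$ has no zero in the closed disc. We use this property as the definition of the fundamental mode.

Set $\chi=\varphi'/\varphi$ and $y=W\Phi'/\Phi=i\sigma zK+W\chi$. Equations (3) and (4) give

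$$(W\chi)'+2i\sigma zK\chi+W\chi^2=s,\tag{5}$$

$$s=P-\sigma^2\left(1-\tfrac14(1-p)^2z^2\right)-i\sigma(zK)'=s_0+s_1z+z^2(T+R).$$

With

$$L=\sqrt{N-K_0^2/4},\qquad \sigma_0=L-\tfrac i2K_0,\tag{6}$$

the pieces of $s$ are

$$s_0=L^2-(L+\sigma-\sigma_0)^2,\qquad s_1=U_1-4p+2ip(1-p)\sigma,$$

$$T=(1-p)\sigma\left[\tfrac14(1-p)\sigma+\tfrac32i\right],\qquad R=\frac{U_2}{h^2}-\frac{pU_1}h-2 .$$

From now on $\ell\ge2$ and $\delta=1/5$ in the test sectors, while $\ell\ge4$ and $\delta=1/4$ in the coupled sectors. We allow $\ell$ to be real, and we restrict σ to the disc

$$\mathcal D=\{|\sigma-\sigma_0|\le\delta\}.$$

Subscripts on $s$, χ and the functions $S$, ξ introduced below denote Taylor coefficients at $z=0$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to the measure $d\theta/2\pi$ on the circle $z=e^{i\theta}$.

### B. Estimates on the circle

On the circle, write $c=\cos\theta$ and

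$$w=-\frac W{z^2}=4(1-c)(1+2p+c)\ge0,\qquad Y=\frac y{iz}+\frac{iw}2 .$$

Equation (3) becomes

$$wY_\theta+Y^2=\frac{\sigma^2h^4}{z^2}+wH,\tag{7}$$

$$H=P-\frac w4+\frac{iw_\theta}2=4m(A-au+bqu^2)+3\sin^2\theta+2p(1-c).$$

Appendix A shows that

$$\operatorname{Re}H\ge0.61L^2.\tag{8}$$

**Lemma 1.** *Let $\kappa>0$ satisfy*

$$\kappa^2\le m^4(\sigma_R^2-\sigma_I^2)-2(1-p^2)(1+4p+p^2)\sigma_R\sigma_I .\tag{9}$$

*For a QNM with $\sigma\in\mathcal D$, the function $\varphi$ has no zero on the circle, and $\operatorname{Re}Y\ge\kappa$ there.*

*Proof.* Expanding $h^4/z^2$ gives

$$\operatorname{Re}\frac{h^4}{z^2}\ge m^4-\tfrac12(1+p^2)w,\qquad \left|\operatorname{Im}\frac{h^4}{z^2}\right|\le(1-p^2)(1+4p+p^2).$$

Also $0<\tfrac12(1+p^2)\operatorname{Re}\sigma^2\le\tfrac59(L+\delta)^2<0.61L^2$, since $L\ge4.84$ (Appendix A). By (8), the right side of (7) has real part at least $\kappa^2$. Hence

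$$w(\operatorname{Re}Y)_\theta\ge\kappa^2-(\operatorname{Re}Y)^2 .$$

As $\theta\downarrow0$, $\operatorname{Re}Y\to m^2\sigma_R>\kappa$. So $\operatorname{Re}Y>\kappa$ as long as $Y$ is finite. At a first zero $\theta_1$ of $\varphi$ we would have $Y\sim w/(\theta-\theta_1)\to-\infty$ from the left, which is impossible. ∎

**Lemma 2.** *Put $\gamma=\kappa+m^2\left[\sigma_R-4/((1-p)\sigma_R)\right]$, and consider QNMs in $\mathcal D$.*

*(a) $\|\chi\|_2\le\|s\|_2/\gamma$. For a nodeless mode, $\|\chi\|_2\le\|s-s_0\|_2/\gamma$.*

*(b) If $y,\tilde y$ belong to two such QNMs, possibly equal, and a bounded ξ solves $(W\xi)'+(y+\tilde y)\xi=S$ on the circle, then $\|\xi\|_1\le\|S\|_1/(2\kappa)$.*

*Proof.* (a) For $F=z\chi$, Eq. (5) reads

$$(wF)_\theta+(Y+\sigma K+iw/2)F=-is .$$

Multiply by $\bar F$, take real parts and average over the circle. The boundary terms vanish because $F$ is bounded and $w\to0$ at $z=1$. The coefficient of $|F|^2$ is

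$$\operatorname{Re}Y+m^2\sigma_R+(1-p)\sigma_R(1-c)(m+c)+[4-(1-p)\sigma_I](p+c)\sin\theta .$$

We have $|4-(1-p)\sigma_I|\le4$ and $(p+c)^2\sin^2\theta\le m^2(1-c)(m+c)$. Completing the square shows that the coefficient is at least γ, and Cauchy-Schwarz gives the first bound. For a nodeless mode $F$ has mean zero, so the constant $s_0$ drops out.

(b) For $F=z\xi$ the equation is $(wF)_\theta+(Y+\tilde Y)F=-iS$. Thus $(w|F|)_\theta+2\kappa|F|\le|S|$, and we integrate. ∎

## V. Results

**Theorem.** *Let $\ell\ge2$ in the test sectors, or $\ell\ge4$ in the coupled sectors. For every $\alpha\ge0$ the following hold.*

*(i) The disc $\mathcal D$ contains exactly one quasinormal frequency. It is simple and nodeless, and it depends analytically on α.*

*(ii) This frequency satisfies*

$$\frac{d\ln\omega_R}{d\ln(1+\alpha)}\le-0.45,\qquad\frac{d\ln\omega_I}{d\ln(1+\alpha)}\le-0.03 .$$

*In particular, $\omega_R$ and $\omega_I$ are strictly decreasing on $[0,\infty)$.*

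The proof consists of two chains of inequalities, whose constants are collected in Appendix B.

### A. Location of the frequency

**A priori bound.** Consider a nodeless mode in $\mathcal D$. Since $\sigma_I>0$,

$$|T|\le(1-p)|\sigma|\sqrt{\tfrac1{16}(1-p)^2|\sigma|^2+\tfrac94},$$

$$|s_1|^2\le(U_1-4p)^2+4p(1-p)\sigma_I|U_1-4p|+4p^2(1-p)^2|\sigma|^2.\tag{10}$$

Parseval's identity and Appendix A give

$$\|s-s_0\|_2^2\le|s_1|^2+\begin{cases}|T|^2+2&\text{(test)},\\ \left(|T|+4+1.07p|U_1|\right)^2&\text{(coupled)}.\end{cases}\tag{11}$$

Lemma 2(a) then yields $\|\chi\|_2\le B$, with $B$ as in Table II.

The first two Taylor coefficients of (5) are

$$\chi_1+4p\chi_0+\chi_0^2=s_0,$$

$$(2i\sigma K_0-4-16p+2\chi_1+4p\chi_0)\chi_0=s_1-2\chi_2-8p\chi_1 .$$

Therefore

$$|\chi_0|\le\frac{|s_1|+2\sqrt{1+16p^2}\,B}{2\sigma_RK_0-2\sqrt{1+4p^2}\,B},\qquad |s_0|\le B+4p|\chi_0|+|\chi_0|^2.\tag{12}$$

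By Table II, $|s_0|\le0.36L$ in the test sectors and $|s_0|\le0.47L$ in the coupled sectors. On the boundary of $\mathcal D$, however, $|s_0|\ge\delta(2L-\delta)$, which exceeds $0.39L$ and $0.49L$ respectively. So no nodeless mode lies on the boundary.

**Existence and simplicity.** Fix $p$. For $0\le\tau\le1$, replace $s$ by $s_0+\tau(s-s_0)$, changing $P$ and $H$ accordingly. The bounds on $|s_1|$ and $\|s-s_0\|_2$ persist. At $\tau=0$,

$$P=N-\tfrac14(1-p)^2\sigma^2z^2+i\sigma[(zK)'-K_0],$$

so $\operatorname{Re}H\ge(\tfrac34-o(1))L^2$ as $\ell\to\infty$. Thus (8) holds for all τ when $\ell$ is large. Follow the path that first raises τ from 0 to 1 at such an $\ell$, and then moves $\ell$ to the desired value. The a priori bound holds along the whole path.

QNMs are the zeros of the Wronskian $\mathcal W(\sigma)$ of the horizon and outgoing solutions. It is analytic on $\mathcal D$, because the difference of the horizon exponents is not real there. By Lemma 1, the number of zeros of $\varphi$ is locally constant among QNMs. The argument principle then shows that the number of nodeless frequencies in $\mathcal D$, counted with multiplicity, is constant along the path.

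At $\tau=0$, Lemma 2(a) forces $\chi=0$, and hence $\sigma=\sigma_0$. This is indeed a mode, with $\varphi=1$. If it were a multiple zero of $\mathcal W$, then $\xi=\partial_\sigma\chi$, computed from the outgoing solution, would be holomorphic in the disc. It would solve $(W\xi)'+2y\xi=-2L$. Evaluating at $z=0$ and using Lemma 2(b) would give

$$2L=|\xi_1+4p\xi_0|\le(1+4p)L/\kappa<2L,$$

a contradiction. So the count is one. The physical problem has exactly one nodeless frequency $\sigma_*$ in $\mathcal D$. It is simple, and hence analytic in α.

**No other mode.** Let $\sigma\in\mathcal D$ be any QNM. The difference $\xi=\chi-\chi_*$ solves

$$(W\xi)'+(y+y_*)\xi=s-s_*-i(\sigma-\sigma_*)zK(\chi+\chi_*).$$

On $\mathcal D$ we have $\|\partial_\sigma s\|_2\le2.2L$ and $\|K\|_2\le1.06K_0$. Since $|s_0|\le\delta(2L+\delta)$, Lemma 2(a) gives $\|\chi\|_2\le1.01B$. Lemma 2(b) and Table II now give

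$$\|\xi\|_1\le\frac\delta\kappa\left(2.2L+2.15K_0B\right)<0.98 .$$

The number of zeros of $\varphi$ is the mean of $z\chi$, which equals the mean of $z\xi$. Being an integer, it is zero. Thus $\sigma=\sigma_*$, and (i) is proved.

### B. Dependence on α

Differentiate (5) at fixed $z$ along the branch just found. The function $\xi=\dot\chi$ is holomorphic in the disc. It is bounded, by Cauchy's estimate in the parameters, and it satisfies

$$(W\xi)'+2y\xi=S,\qquad S=\dot s-(\dot W\chi)'-2iz(\dot\sigma K+\sigma\dot K)\chi-\dot W\chi^2.\tag{13}$$

Here $\dot W=4\eta z(1-z)^2=gW$, with $g=4\eta z/D$. Eliminating $(W\chi)'$ by (5) cancels the quadratic term:

$$S=\dot s-gs+\left[2i\sigma z(gK-\dot K)-2i\dot\sigma zK-g'W\right]\chi.\tag{14}$$

On the circle $g=\eta/(p+\cos^2\frac\theta2)$, and direct computation gives

$$\|g\|_2^2=\frac{\eta^2(1+2p)}{2(pm)^{3/2}}\le0.31^2,\qquad |g'W|=4g(1-c)|\sin\theta|\le5.2g,$$

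$$gK-\dot K=-zg\left[\tfrac32c^2-\tfrac12+i(1-c)\sin\theta+p(1+p+c)\right].$$

The part of the last bracket that is independent of $p$ has modulus below 1.32. Also $g\,(1+p+c)\le2\eta$. Hence $|gK-\dot K|\le1.32g+2\eta p$.

Let $E=\dot\sigma-\dot\sigma_0$, where $\dot\sigma_0=\dot L-\tfrac54i\eta$. Differentiating $s_0$ and $s_1$ gives

$$|E|\le\frac{\delta|\dot L|+|\dot s_0|/2}{L-\delta},\qquad|\dot\sigma|\le|\dot L|+\tfrac54\eta+|E|,\tag{15}$$

$$|\dot s_1|\le|\dot U_1|+4\eta+2\eta(1-2p)|\sigma|+2p(1-p)|\dot\sigma|.\tag{16}$$

For the rest of $s$ we use

$$\dot T=\left[\tfrac12(1-p)\sigma+\tfrac32i\right]\left[(1-p)\dot\sigma-\eta\sigma\right],\qquad \dot U_2=-12b\eta pm^2,$$

together with $\|h^{-1}\|_2\le1.07$, $\|h^{-2}\|_2\le1.26$ and $U_2\|h^{-3}\|_2\le b$. Writing $\Gamma=\frac12\sqrt{(1-p)^2|\sigma|^2+9}$, we obtain

$$\|\dot s\|_2^2\le|\dot s_0|^2+|\dot s_1|^2+\Big[\Gamma\big((1-p)|\dot\sigma|+\eta|\sigma|\big)+1.07p|\dot U_1|+1.26\eta\big(|U_1|+12bpm^2\big)+2b\eta\Big]^2.\tag{17}$$

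Equation (14), Cauchy-Schwarz and Lemma 2(b) give

$$\|S\|_1\le\|\dot s\|_2+0.31\|s\|_2+\left[(0.82+4\eta p)|\sigma|+1.62+2.12K_0|\dot\sigma|\right]B,\qquad\|\xi\|_1\le\frac{\|S\|_1}{2\kappa}.\tag{18}$$

From (13), $S_0=\dot s_0-4\eta\chi_0$ and

$$|S_1|\le|\dot s_1|+18\eta B+\left(2K_0|\dot\sigma|+5\eta|\sigma|+4\eta|\chi_0|\right)|\chi_0|.\tag{19}$$

The first two Taylor coefficients of the equation for ξ are

$$\xi_1+(4p+2\chi_0)\xi_0=S_0,$$

$$2\xi_2+(8p+2\chi_0)\xi_1+(2i\sigma K_0-4-16p+2\chi_1+8p\chi_0)\xi_0=S_1 .$$

Since $|\xi_k|\le\|\xi\|_1$, it follows that

$$|\xi_0|\le\frac{|S_1|+(2+8p+2|\chi_0|)\|\xi\|_1}{2\sigma_RK_0-2\sqrt{1+16p^2}\,B},\tag{20}$$

$$|\dot s_0|\le4\eta|\chi_0|+\|\xi\|_1+(4p+2|\chi_0|)|\xi_0|.\tag{21}$$

Put $\vartheta=(0.9+1.8p)L$. Table III evaluates (15)–(21) with $|\dot s_0|$ replaced by ϑ, and the resulting right side of (21) is strictly less than ϑ. Suppose that $|\dot s_0|=\lambda\vartheta$ with $\lambda\ge1$. Each bound in the chain then grows by at most the factor λ, so (21) gives $|\dot s_0|<\lambda\vartheta$, a contradiction. Hence $|\dot s_0|<\vartheta$, and Table III holds unconditionally. In particular,

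$$|E|\le0.47+1.06p,\qquad|\dot\sigma|\le0.3L.$$

Finally, (2) gives

$$\frac{\dot\omega}{\omega}=\rho+\frac{\dot\sigma}\sigma,\qquad\rho=\frac{1+2p-p^2}{1+3p}\ge\frac79 .$$

For the real part, $\sigma_R\ge0.958L$, so

$$\frac{\dot\omega_R}{\omega_R}\ge\frac79-\frac{0.3}{0.958}>0.45 .$$

For the imaginary part, $(2+5p)/4\le\sigma_I\le1+\frac54p$, so

$$\sigma_I\frac{\dot\omega_I}{\omega_I}\ge\rho\,\frac{2+5p}4+\frac54\eta-|E|=\frac{2+14p+8p^2-10p^3}{4(1+3p)}-|E|.$$

The last fraction is at least $0.5+1.1p$. The right side is therefore at least $0.03+0.04p\ge0.03\,\sigma_I$. This proves (ii). ∎

### C. Comparison with the tabulated frequencies

Table I compares the closed-form centre (6) with the sixth-order WKB values of [5]. The $n=0$ values lie well inside the discs, so the nodeless mode is the one tabulated there as fundamental. The comparison plays no part in the proof.

**Table I.** Values of $M\omega$.

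| Sector | α | Centre of disc | Radius | WKB value from [5] |
|---|---|---|---|---|
| scalar, $\ell=2$ | 0 | $0.4857-0.0972i$ | 0.017 | $0.48364-0.09677i$ |
| scalar, $\ell=2$ | 9 | $0.0604-0.0098i$ | 0.0023 | $0.06009-0.00943i$ |
| electromagnetic, $\ell=2$ | 0 | $0.4596-0.0972i$ | 0.017 | $0.45759-0.09501i$ |
| electromagnetic, $\ell=2$ | 9 | $0.0578-0.0098i$ | 0.0023 | $0.05750-0.00929i$ |
| $Z_2$, $\ell=4$ | 0 | $0.8098-0.0972i$ | 0.021 | $0.80918-0.09416i$ |
| $Z_2$, $\ell=4$ | 9 | $0.0934-0.0098i$ | 0.0029 | $0.09360-0.00912i$ |

## VI. Conclusions

The decrease of $\omega_R$ and $\omega_I$ with α, previously seen at sampled values of α and in the eikonal limit, is a theorem for the fundamental mode. It holds on the whole half-line $\alpha\ge0$, in all four sectors, and for all but eight multipoles. Part (i) is also a statement about general relativity. It encloses the RN fundamental frequency for every subextremal charge, with a radius that does not grow with $\ell$.

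The result does not cover every case examined in [5]. Our constants are not good enough for the scalar modes with $\ell=0,1$, the electromagnetic dipole, $Z_1$ with $\ell\le3$, or $Z_2$ with $\ell=2,3$. For these modes, which include the dominant gravitational quadrupole, the evidence remains numerical. A reference solution of higher degree may reach them. We make no claim about overtones or massive fields, and we have not proved that the nodeless mode is the least damped one in the entire frequency plane.

## Appendix A: Bounds on the coefficients

On the circle, $x=\operatorname{Re}u\in[0,1]$ and $\operatorname{Re}u^2=x(2x-1)$. Thus

$$\operatorname{Re}H\ge4mG,\qquad G=A-ax+bq\,x(2x-1).$$

We also use $0\le U_2\le b(1-6p^2)$ and

$$\|h^{-2}-1\|_2^2=\frac{1+p^2}{(1-p^2)^3}-1\le5.3p^2 .$$

### 1. Test fields

For the scalar, $N=4mA+2+4p$ and $U_1=0$. For the electromagnetic field, $N=4mA-2p^2$ and $U_1=8pm^2$. Since $A\ge6$, in both cases

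$$L\ge4.84+2p,\qquad|U_1-4p|\le10.3p,\qquad|\dot U_1|\le9.5p,\qquad|\dot L|\le0.52\eta L .$$

For the scalar, $4mG=4mA\ge0.8L^2$. For the electromagnetic field, $G\ge A-2\ge2A/3$ and $L^2\le4mA$. This proves (8).

Next, $-3.6\le R(0)\le0$, while $\operatorname{Re}T\ge(\sigma_R^2-\sigma_I^2)/9>2$. Hence $|T+R(0)|\le|T|$. Together with $\|R-R(0)\|_2\le1.3$, this proves (11).

### 2. Coupled modes

Let $J=2\ell+1\ge9$ and $\Xi=(1-p)\Theta$. Then

$$\Xi^2=(1-3p)J^2+9pm,\qquad \frac{L^2}m=J^2-1\mp2\Xi-t,\qquad U_1=2m^2(\pm\Xi-1+13p),$$

where $t=\frac{153}{16}p+\frac5{16}+\frac9{4m}$ lies between $2.5625$ and $2.5625+7.875p$. From the first formula,

$$9-21p\le\Xi\le J-p\left(\tfrac32J-\tfrac23\right).$$

Consequently

$$\frac{L^2}m\ge(J-1)^2-4.5625+p(3J-9.21),\qquad L\ge7.7+4.8p.$$

*Size of $U_1$.* For $Z_2$, $0<U_1\le2m^2(J-1+p/6)$. For $Z_1$, $-2m^2(\Xi+1)\le U_1-4p\le U_1\le2m^3$. Both $(J-1+p/6)^2$ for $Z_2$ and $(\Xi+1)^2$ for $Z_1$ are at most $L^2/m+4.5625$. Therefore

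$$|U_1|,\ |U_1-4p|\le2.08\,m^{3/2}L .$$

Moreover $\|U_2h^{-2}-2\|_2^2\le(U_2-2)^2+5.3p^2U_2^2\le16$, which proves (11).

*Derivatives.* With $\Xi_p=d\Xi/dp<0$,

$$2|\Xi_p|=\frac{3J^2-9-18p}\Xi\le\frac{3L^2}{m\Xi}\pm6+1.8,$$

$$\dot U_1=\eta\left(\frac{2U_1}m+26m^2\mp2m^2|\Xi_p|\right),$$

$$2L\dot L=\eta\left(\frac{L^2}m+t-9.875-19.125p\pm2m|\Xi_p|\right).$$

Treating the two signs separately gives

$$|\dot U_1|\le\eta\left[26m^2+\max\left(\frac{3mL^2}\Xi,\ 4.16\sqrt m\,L\right)\right],\qquad\frac{|\dot L|}L\le\frac\eta2\left(\frac1m+\frac3\Xi+\frac1{L^2}\right).$$

*Proof of (8).* For $Z_1$, $a\le2$ gives $G\ge A-11/4$, while $L^2/m\le4A+2J$. For $J\ge9$ these imply (8).

For $Z_2$, $a\ge14q$ gives

$$G\ge A-a+q(14-20x+12x^2)\ge A-5-\Theta+\tfrac{17}3q,$$

while $L^2/m\le4A-\frac43\Theta-2.5$. It therefore suffices to show that

$$0.39(J^2-1)-18.5+22.6q-3.19\,\Theta\ge0 .$$

The left side increases with $J$, because $\partial_J\Theta=qJ/\Theta\le1$. At $J=9$ we have $q=(\Theta^2-9)/72$, and the left side is a quadratic in Θ with negative discriminant.

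## Appendix B: Tables of constants

Each row follows by inserting the preceding rows and the bounds of Appendix A into the indicated formula, using $|\sigma-\sigma_0|\le\delta$ and $\Xi\ge9-21p$. After the normalization shown, every estimate only improves as $L$ increases. It is thus enough to set $L$ equal to its lower bound. Each entry is then an elementary inequality between explicit functions of the single variable $p\in[0,\frac13]$. Entries are upper bounds unless marked otherwise.

**Table II.** Location of the frequency.

| Quantity | From | Test | Coupled |
|---|---|---|---|
| $L$ (lower bound) | App. A | $4.84+2p$ | $7.7+4.8p$ |
| $\lvert\sigma\rvert/L$ | (6) | 1.06 | 1.04 |
| $\kappa/(m^2L)$ (chosen value) | (9) | 0.69 | 0.81 |
| $\gamma/(m^2L)$ (lower bound) | Lemma 2 | 1.44 | 1.7 |
| $\lvert s_1\rvert/L$ | (10) | $4.3p$ | $2.1+3.7p$ |
| $\lVert s-s_0\rVert_2/L^2$ | (11) | 0.44 | 0.49 |
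| $m^2B/L$ (chosen value) | Lemma 2 | 0.31 | 0.29 |
| $\lvert\chi_0\rvert$ | (12) | $0.29+0.7p$ | $1.16-0.6p$ |
| $\lvert s_0\rvert/L$ | (12) | 0.36 | 0.47 |

**Table III.** Derivative of the frequency, evaluated with $|\dot s_0|=(0.9+1.8p)L$.

| Quantity | From | Test | Coupled |
|---|---|---|---|
| $\lvert\dot L\rvert/L$ | App. A | $0.52\eta$ | $0.01+0.48p$ |
| $\lvert\dot U_1\rvert/L^2$ | App. A | $0.41p$ | $1.13p$ |
| $\lvert E\rvert$ | (15) | $0.47+1.06p$ | $0.47+1.06p$ |
| $\lvert\dot\sigma\rvert/L$ | (15) | $0.13+0.5p$ | $0.08+0.63p$ |
| $\lvert\dot s_1\rvert/L^2$ | (16) | $0.04+0.55p$ | $0.02+1.2p$ |
| $\lVert\dot s\rVert_2/L^2$ | (17) | $0.21+0.9p$ | $0.13+1.53p$ |
| $\lVert S\rVert_1/L^2$ | (18) | $0.86+0.9p$ | $0.67+1.7p$ |
| $\lVert\xi\rVert_1/L$ | (18) | 0.63 | 0.44 |
| $\lvert S_1\rvert/L^2$ | (19) | $0.13+1.25p$ | $0.13+1.9p$ |
| $\lvert\xi_0\rvert/L$ | (20) | $0.24+0.25p$ | $0.18+0.3p$ |
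| right side of (21), over $L$ | (21) | $0.8+2p$ | $0.87+1.7p$ |
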